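\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\mm}{\mathbf m}
\newcommand{\LL}{\widetilde{\mathcal L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}
\title{Bounded Lecture-Hall Tableaux via Binomial Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
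We give a short proof of the theorems of Li, Keating and Prause on weighted
bounded lecture hall tableaux: the limit shape, the complex Burgers equation
with a source term, the multilevel central limit theorem, and the convergence
of height fluctuations to the Gaussian free field. Joint moments of power sums
are computed by difference operators acting on the bottom boundary. After
centering, these operators converge to linear combinations of multiplications
and derivatives, which gives Wick's formula. An explicit inverse of the
characteristic map gives the slopes and the Green kernel. No asymptotics of
Schur polynomials are used, and the Gaussian free field is obtained without the
earlier interval-structure assumption on the bottom boundary.
\end{abstract}

\maketitle

\section{Introduction}

Many random surfaces built from non-intersecting paths share the same behavior
on two scales. The rescaled height converges to a shape governed by the complex
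Burgers equation \cite{KO}, and the centered height converges to the Gaussian
free field (GFF) \cite{Ken,BG18}. Li, Keating and Prause \cite{LKP} proved both
statements for weighted bounded lecture hall tableaux, which form neither a
doubly periodic dimer model nor a Gelfand--Tsetlin array.

We prove their results again by a shorter route, based on two identities.
First, each path moves from level to level by binomial thinning, and thinning
conjugates the position of a particle into a two-term difference operator.
Second, the symbol of this operator has an explicit inverse on the whole upper
half-plane $\HH$.

\subsection*{The model and its paths}

Let $\lambda^{(0)}$ be a partition with at most $n$ parts. An
\emph{$n$-lecture hall tableau bounded by $t$} fills its cells with integers
$L(i,j)\ge0$ so that the ratios $L(i,j)/(n+j-i)$ are less than $t$, decrease
weakly along rows, and decrease strictly down columns. Given weights
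$x_0,\dots,x_{t-1}\ge0$, we sample $L$ with probability proportional to
$\prod_{(i,j)}x_{\lfloor L(i,j)/(n+j-i)\rfloor}$. We normalize the weights to
have sum $1$ and write
\[
 S_\kappa=x_\kappa+\dots+x_{t-1}.
\]

Corteel and Kim \cite[Section 2]{CK} encode these tableaux by paths in a planar
graph. Column $c\ge0$ has vertices at the heights $k+r/(c+1)$, where
$0\le k<t$ and $0\le r\le c$. From such a vertex a path may step down to the
next one, with weight $1$, or move to $(c+1,k+r/(c+2))$, with weight $x_k$.
Tableaux correspond bijectively, with the same weights, to families of $n$
vertex-disjoint paths, the $i$th running from the top of column $n-i$ to the
bottom of column $\lambda^{(0)}_i+n-i$. The ratios in row $i$ are the heights at
which the $i$th path begins its steps to the right.

Let $\lambda^{(\kappa)}$ be the partition formed by the cells whose ratio is at
least $\kappa$. Then $\lambda^{(\kappa)}_i+n-i$ is the last column visited by
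the $i$th path at heights $\ge\kappa$. Put
\[
 q_i^{(\kappa)}=\frac{\lambda_i^{(\kappa)}+n-i}{n},\qquad
 \mm_n^{(\kappa)}=\frac1n\sum_{i=1}^n\delta_{q_i^{(\kappa)}},\qquad
 p_k(q)=\sum_{i=1}^n q_i^k,\qquad p_k^{(\kappa)}=p_k(q^{(\kappa)}).
\]
The shape, the bound $t=t_n$ and the weights may all depend on $n$. The
following hypothesis is in force throughout.

\begin{assumption}\label{a:bottom}
The measures $\mm_n^{(0)}$ are supported in a fixed interval $[0,B]$ and
converge weakly to a measure $\mu$.
\end{assumption}

All $\mm_n^{(\kappa)}$ are then supported in $[0,B]$. For $0<s<1$ define
\begin{equation}\label{e:V}
 \St(z)=\int\frac{\mu(dx)}{z-x},\qquad R(z)=ze^{-\St(z)},\qquad
 V_s(z)=z-(1-s)R(z).
\end{equation}

\subsection*{Previous work}

Corteel, Keating and Nicoletti \cite{CKN} studied the uniform model by the
tangent method and conjectured the Burgers equation. The proof in \cite{LKP},
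the only one we know, adapts the Schur generating functions of Bufetov and
Gorin \cite{BG15,BG18}. It needs first- and second-order asymptotics of Schur
polynomials, and an induction on the orders of symmetrized derivatives to reach
Wick's formula. It identifies the GFF by counting roots of a polynomial, which
requires $\mu$ to have density $0$ or $1$ on finitely many intervals, and by a
\L ojasiewicz inequality.

None of these steps occurs below. Our operators act on the particle positions
rather than on a generating function, so the bottom boundary enters only
through an elementary product.

Several of our tools have precedents. The binomial determinant is from
\cite{CK}, and non-colliding birth-and-death chains are studied, for example,
in \cite{Ass}. Duits \cite{Dui} derives multilevel central limit theorems from
one-particle recurrences. Difference operators are written as residues as in
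Borodin and Corwin \cite{BC}, and \eqref{e:Gamma} is the vertex operator of the
boson--fermion correspondence \cite{KR}. Moll \cite{Mol} obtains Gaussian
limits for Jack measures from creation and annihilation operators. Closest in
scope is Huang's work on non-intersecting Poisson walks with general initial
data \cite{Hua}; see also \cite{GH}. It uses characteristics and the
Markov--Krein correspondence, as we do, but obtains the fluctuations from a
stochastic differential equation. Lemma~\ref{l:inverse} adapts arguments of
Biane \cite{Bia} and of Belinschi and Bercovici \cite{BB} from free
probability. The map $V_s$, and the function $J$ below in the finite-interval
case, already appear in \cite{LKP}, whose parametrization of the liquid region
follows \cite{DM}.

\subsection*{Main results}

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{Limit shape.} If $S_{\kappa_n}\to s\in(0,1)$, then
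$\mm_n^{(\kappa_n)}$ converges to an explicit measure $\mu_s$
(Theorem~\ref{t:lln}), and the height function converges in
$L^1_{\rm loc}$ (Proposition~\ref{p:height}). These are Theorem 2.9 and
Proposition 3.2 of \cite{LKP}.
\item \emph{Burgers equation.} For a $C^2$ tail profile $s(y)$ with $s'<0$, the
complex slope satisfies $u_y+uu_\chi=(s''/s')u$ in the liquid region
(Theorem~\ref{t:burgers}). This is Theorem 3.4 of \cite{LKP}.
\item \emph{Fluctuations.} The centered power sums at finitely many levels are
asymptotically Gaussian (Theorem~\ref{t:clt}), and the height fluctuations
converge to the GFF (Theorem~\ref{t:gff}). These are Theorems 4.2 and 4.15 of
\cite{LKP}, the latter without the interval assumption on $\mu$.
\end{enumerate}
Besides the path bijection and standard analysis, the proofs use only the
Lindstr\"om--Gessel--Viennot lemma and the Nevanlinna representation.

\medskip
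\noindent\textbf{Organization of the paper.}
Sections~\ref{s:limit}, \ref{s:burgers} and \ref{s:gff} treat (i), (ii) and
(iii). Appendix~\ref{s:app} matches our hypotheses and formulas with those of
\cite{LKP}.

\section{Limit Shape as $n\to\infty$}\label{s:limit}

We first express joint moments through difference operators and find the limit
of these operators. This gives the law of large numbers, Theorem~\ref{t:lln}.
We then describe the liquid region.

Let $\Delta(q)=\prod_{i<j}(q_i-q_j)$. For $0<\sigma\le1$ define, on polynomials
in one variable and on symmetric polynomials in $n$ variables respectively,
\[
 (X_\sigma f)(q)=qf(q)-(1-\sigma)\,qf(q-1/n),\qquad
 \mathcal D_{k,\sigma}F=\frac1\Delta\sum_{i=1}^nX_{\sigma,i}^k(\Delta F),
\]
where $X_{\sigma,i}$ is $X_\sigma$ acting on $q_i$.

\begin{lemma}\label{l:moments}
If $\kappa_1\le\dots\le\kappa_g$ and $\sigma_r:=S_{\kappa_r}>0$, then
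\[
 \EE\prod_{r=1}^gp_{k_r}^{(\kappa_r)}
 =\bigl(\mathcal D_{k_1,\sigma_1}\cdots\mathcal D_{k_g,\sigma_g}1\bigr)(q^{(0)}).
\]
\end{lemma}

\begin{proof}
A path that enters the strip of heights $[k,k+1)$ in column $b$ and leaves it
in column $a$ is determined by the indices $b\ge r_b\ge\dots\ge r_{a-1}\ge0$ of
its steps to the right. Such paths have total weight $\binom abx_k^{a-b}$. By
the binomial theorem, the weight of crossing the heights
$[\kappa_{r-1},\kappa_r)$ is
\[
 \binom ab(\sigma_{r-1}-\sigma_r)^{a-b}
 =\sigma_{r-1}^a\,T_{\sigma_r/\sigma_{r-1}}(a,b)\,\sigma_r^{-b},\qquad
 T_\sigma(a,b):=\binom ab\sigma^b(1-\sigma)^{a-b},
\]
where $\kappa_0=0$ and $\sigma_0=1$. By the Lindstr\"om--Gessel--Viennot lemma
\cite{GV}, the weight of $n$ disjoint paths across this strip is the
determinant of the one-path weights. Write $a^r=nq^{(\kappa_r)}$. The part
above height $\kappa_g$ contributes
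$\det[\binom{a_i^g}{n-j}\sigma_g^{a^g_i-n+j}]$, a constant multiple of
$\sigma_g^{\sum_ia_i^g}\Delta(a^g)$. The powers of the $\sigma_r$ cancel, so the
law of $(a^1,\dots,a^g)$ is proportional to
\begin{equation}\label{e:law}
 \Delta(a^g)\prod_{r=1}^g
 \det\bigl[T_{\sigma_r/\sigma_{r-1}}(a_i^{r-1},a_j^r)\bigr]_{i,j=1}^n .
\end{equation}

Let $T_\sigma$ act on functions by $(T_\sigma f)(a/n)=\sum_bT_\sigma(a,b)f(b/n)$,
and put $\phi_m(q)=\prod_{l=0}^{m-1}(q-l/n)$. The factorial moments of the
binomial law give $T_\sigma\phi_m=\sigma^m\phi_m$. Hence $T_\sigma$ is
invertible on polynomials and $T_\sigma T_{\sigma'}=T_{\sigma\sigma'}$. Since
$q\phi_m=\phi_{m+1}+\frac mn\phi_m$ and $\phi_{m+1}(q)=q\phi_m(q-1/n)$, we have
\[
 T_\sigma\,q\,T_\sigma^{-1}\phi_m=\sigma\phi_{m+1}+\tfrac mn\phi_m
 =X_\sigma\phi_m,\qquad\text{that is,}\qquad T_\sigma\,q\,T_\sigma^{-1}=X_\sigma .
\]

Summing an antisymmetric function against $\det[T_\sigma(a_i,b_j)]$ over
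$b_1>\dots>b_n$ is the same as applying $\mathbf T_\sigma=T_\sigma^{\otimes n}$
to it. So the sum of $\prod_rp_{k_r}^{(\kappa_r)}$ against \eqref{e:law} is
proportional to the value at $q^{(0)}$ of
\[
 \mathbf T_{\sigma_1}p_{k_1}\mathbf T_{\sigma_2/\sigma_1}p_{k_2}\cdots
 \mathbf T_{\sigma_g/\sigma_{g-1}}p_{k_g}\Delta
 =\Bigl(\sum_iX_{\sigma_1,i}^{k_1}\Bigr)\cdots
  \Bigl(\sum_iX_{\sigma_g,i}^{k_g}\Bigr)\mathbf T_{\sigma_g}\Delta .
\]
The normalizing sum is likewise $(\mathbf T_{\sigma_g}\Delta)(q^{(0)})$.
Finally, $\mathbf T_{\sigma_g}\Delta$ is a multiple of $\Delta$, because
$\Delta=\det[\phi_{n-j}(q_i)]$.
\end{proof}

We now use the increments of the power sums as coordinates. Let
$\Lambda=\RR[\xi_1,\xi_2,\dots]$, let $\partial_j=\partial/\partial\xi_j$, and
put
\[
 \xi(q)=\bigl(p_j(q)-p_j(q^{(0)})\bigr)_{j\ge1}.
\]
A sequence \emph{converges in $\Lambda$} if it lies in a finite-dimensional
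subspace and converges there. We write $\Res\Phi$ for the coefficient of
$z^{-1}$ in the Laurent series of $\Phi$ at infinity.

\begin{lemma}\label{l:limit}
Fix $k\ge1$, let $\sigma_n\to s\in(0,1)$, and write $V_s(z)^k=\sum_{j\le k}v_jz^j$.
There are constants $c_n$ and linear operators $A_n$ on $\Lambda$ such that
$(A_n1)(0)=0$ and, for every $F\in\Lambda$,
\[
 \mathcal D_{k,\sigma_n}(F\circ\xi)=(c_nF+A_nF)\circ\xi .
\]
Moreover,
\begin{equation}\label{e:A}
 \frac{c_n}n\to M_k(s):=-\frac{\Res\bigl(z\,\St'(z)V_s(z)^k\bigr)}{k+1},
 \qquad
 A_nF\to AF:=\sum_{j\ge1}\bigl(v_j\xi_j+jv_{-j}\partial_j\bigr)F .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the power gives
$X_{\sigma_n}^kf(q)=q^kf(q)+\sum_{d=1}^kg_d(q)f(q-d/n)$, where the $g_d$ are
polynomials of degree at most $k$ and $g_d(q)\to\binom kd(s-1)^dq^k$.

Let $W_q(z)=\prod_i(z-q_i)$, with the $q_i$ distinct. Replacing $q_i$ by
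$q_i-\eps$ adds $(q_i-\eps)^j-q_i^j$ to $\xi_j$. It multiplies $\Delta$ by
$-1/\eps$ times the residue of $W_q(z-\eps)/W_q(z)$ at $z=q_i$. The sum over $i$
is therefore a sum over all finite poles of a rational function, which equals
its coefficient of $z^{-1}$ at infinity. Since
$W_q(z)=W_{q^{(0)}}(z)\exp(-\sum_j\xi_j(q)z^{-j}/j)$, we obtain
\[
 \mathcal D_{k,\sigma_n}(F\circ\xi)=
 \Bigl(\bigl(p_k(q^{(0)})+\xi_k\bigr)F
 -\sum_{d=1}^k\frac nd\Res\bigl(g_d\,\Pi_d\,\Gamma_{d/n}F\bigr)\Bigr)\circ\xi ,
\]
where
\begin{align}
 \Pi_d(z)&=\prod_{i=1}^n\Bigl(1-\frac{d/n}{z-q_i^{(0)}}\Bigr),\notag\\
 \Gamma_\eps F&=\exp\Bigl(\sum_{j\ge1}\frac{\xi_j}j
   \bigl(z^{-j}-(z-\eps)^{-j}\bigr)\Bigr)\,
   F\Bigl(\bigl(\xi_j+(z-\eps)^j-z^j\bigr)_{j\ge1}\Bigr).\label{e:Gamma}
\end{align}
This is the required identity, with
\[
 c_n=p_k(q^{(0)})-\sum_{d=1}^k\frac nd\Res(g_d\Pi_d),\qquad
 A_nF=\xi_kF+\sum_{d=1}^k\Res\Bigl(g_d\,\Pi_d\,\frac{F-\Gamma_{d/n}F}{d/n}\Bigr),
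\]
and $(A_n1)(0)=0$ because $\Gamma_\eps1=1$ at $\xi=0$.

By Assumption~\ref{a:bottom}, $\Pi_d\to e^{-d\,\St}$ uniformly for $|z|\ge B+1$,
and hence coefficientwise. The series $\Gamma_\eps F$ has finitely many positive
powers of $z$, and its coefficients are polynomials in $\eps$ and $\xi$ that do
not depend on $n$. Only a fixed finite set of them contributes to $A_nF$.
Coefficientwise,
\[
 \lim_{\eps\to0}\frac{F-\Gamma_\eps F}\eps
 =\sum_{j\ge1}\bigl(z^{-j-1}\xi_j+jz^{j-1}\partial_j\bigr)F=:\Psi,
 \qquad\text{and}\qquad \xi_kF=\Res(z^k\Psi).
\]
Since $\sum_{d=0}^k\binom kd(s-1)^dz^ke^{-d\,\St}=V_s^k$, we get
$A_nF\to\Res(V_s^k\Psi)=AF$. Similarly,
\[
 \frac{c_n}n\to\Res\ z^k\Bigl[\St-\sum_{d=1}^k\binom kd(s-1)^d\,
 \frac{e^{-d\,\St}}d\Bigr].
\]
The bracket has derivative $\St'\cdot(V_s/z)^k$, so integration by parts gives
$M_k(s)$.
\end{proof}

By Lemma~\ref{l:moments}, $c_n=\EE p_k^{(\kappa)}$ when $\sigma_n=S_\kappa$.
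Also, $A_nF_n\to AF$ whenever $F_n\to F$ in $\Lambda$, as one sees by expanding
$F_n$ in a basis. Thus, for $n$-dependent levels $\kappa_1\le\dots\le\kappa_g$
with $S_{\kappa_r}\to s_r\in(0,1)$, the two lemmas give
\begin{equation}\label{e:centered}
 \EE\prod_{r=1}^g\bigl(p_{k_r}^{(\kappa_r)}-\EE p_{k_r}^{(\kappa_r)}\bigr)
 \longrightarrow\bigl(A^{(1)}\cdots A^{(g)}1\bigr)(0),
\end{equation}
where $A^{(r)}$ is the operator in \eqref{e:A} for the pair $(k_r,s_r)$.

\begin{theorem}\label{t:lln}
For each $s\in(0,1)$ there is a probability measure $\mu_s$ on $[0,B]$, with
density at most $1$, whose moments are $M_k(s)$. If $S_{\kappa_n}\to s$, then
$\mm_n^{(\kappa_n)}\to\mu_s$ weakly in probability, and each moment converges in
$L^2$. For large $|z|$, the Stieltjes transform $\St_s$ of $\mu_s$ satisfies
\begin{equation}\label{e:sub}
 s\,e^{\St_s(V_s(z))}=e^{\St(z)}-1+s .
\end{equation}
\end{theorem}

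\begin{proof}
Let $S_{\kappa_n}\to s$; every $s$ arises in this way, for instance from the two
weights $(1-s,s)$. By \eqref{e:centered}, $p_k^{(\kappa_n)}$ has bounded
variance. So the $k$th moment $p_k^{(\kappa_n)}/n$ of $\mm_n^{(\kappa_n)}$ tends
to $M_k(s)$ in $L^2$. All the measures live on $[0,B]$, so polynomial
approximation gives both $\mu_s$ and the weak convergence. The density is at
most $1$ because the atoms have mass $1/n$ and are at least $1/n$ apart.

Near infinity put $\Phi=\Log\bigl((e^{\St}-1+s)/s\bigr)$. Then $\Phi=O(1/z)$ and
$\Phi'=z\,\St'/V_s$. As $V_s(z)=sz+O(1)$ is invertible near infinity, for all
$k\ge0$ we have
\[
 M_k(s)=-\frac{\Res(V_s^{k+1}\Phi')}{k+1}=\Res(V_s^kV_s'\,\Phi)
 =\Res\bigl(w^k\,\Phi(V_s^{-1}(w))\bigr).
\]
Hence $\St_s=\Phi\circ V_s^{-1}$.
\end{proof}

Put $R_s(w)=we^{-\St_s(w)}$. Because $\mu_s$ lives on $[0,B]$ and has density at
most $1$,
\begin{equation}\label{e:arg}
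 0<-\Im\St_s(w)<\int_0^\infty\frac{\Im w}{|w-x|^2}\,dx=\pi-\Arg w,
 \qquad w\in\HH .
\end{equation}
Thus $R_s(\HH)\subset\HH$. The same statements hold for $\St$ and $R$.
Furthermore $R$ is holomorphic off $[0,B]$, is real on $\RR\setminus[0,B]$, and
equals $z-1+O(1/z)$ at infinity. The Nevanlinna representation
\cite[Chapter II]{Don} of such a function is
\[
 R(z)=z-1-\int\frac{\rho(dx)}{z-x},
\]
with $\rho$ a finite positive measure on $[0,B]$. Note that $\rho=0$ exactly
when $\mu$ is uniform on $[0,1]$. For $z\in\HH$ we get
\begin{equation}\label{e:J}
 \Im V_s(z)=\Im z\,\bigl(s-(1-s)J(z)\bigr),\qquad
 J(z):=\int\frac{\rho(dx)}{|z-x|^2}.
\end{equation}
So the sets $D_s:=\{z\in\HH:\Im V_s(z)\ge0\}=\{z\in\HH:J(z)\le s/(1-s)\}$
increase with $s$.

\begin{lemma}\label{l:inverse}
On $D_s$ the map $V_s$ is injective and $2$-Lipschitz, and $V_s'\neq0$. The
function
\[
 \zeta_s(w):=w+\frac{1-s}{s}R_s(w)
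\]
maps $\HH$ into $\HH$ and is bounded on bounded subsets of $\HH$. For $w\in\HH$,
\begin{equation}\label{e:global}
 V_s(\zeta_s(w))=w,\qquad R_s(w)=sR(\zeta_s(w)),\qquad
 s\,e^{\St_s(w)}=e^{\St(\zeta_s(w))}-1+s .
\end{equation}
\end{lemma}

\begin{proof}
For $z,z'\in D_s$, with the left side read as $V_s'(z)$ if $z=z'$,
\[
 \frac{V_s(z)-V_s(z')}{z-z'}=s-(1-s)\int\frac{\rho(dx)}{(z-x)(z'-x)} .
\]
The integrand has modulus at most $\frac12(|z-x|^{-2}+|z'-x|^{-2})$. It is never
a positive real number, so its real part is strictly smaller than this bound.
Hence the quotient has positive real part and modulus at most $2s$.

We have $\zeta_s(\HH)\subset\HH$ because $R_s(\HH)\subset\HH$. Near infinity,
\eqref{e:sub} gives $R_s(V_s(z))=sR(z)$, and so
$\zeta_s(V_s(z))=V_s(z)+(1-s)R(z)=z$. Thus \eqref{e:global} holds for large
$|w|$, and on all of $\HH$ by the identity theorem. Boundedness follows from
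$V_s(\zeta_s(w))=w$, since $V_s(z)\to\infty$ as $z\to\infty$.
\end{proof}

\begin{definition}
A point $(\chi,s)\in\RR\times(0,1)$ is \emph{liquid} if $\St_s$ extends
holomorphically from $\HH$ to a neighborhood of $\chi$ and
$f_s(\chi):=-\frac1\pi\Im\St_s(\chi)$ lies in $(0,1)$. Let $\LL$ be the set of
liquid points, and let $I_s=\{\chi:(\chi,s)\in\LL\}$.
\end{definition}

By Stieltjes inversion, $f_s$ is the density of $\mu_s$ near each point of
$I_s$. In particular $I_s\subset(0,B)$.

\begin{proposition}\label{p:liquid}
We have $\chi\in I_s$ if and only if $V_s(z)=\chi$ has a root in $\HH$. This
root is unique and equals $\zeta_s(\chi):=\lim_{\eps\downarrow0}\zeta_s(\chi+\ii\eps)$.
If $\chi\notin I_s$, then $\Im\zeta_s(\chi+\ii\eps)\to0$.

The set $\LL$ is open, and $\zeta_s(w)$ is jointly analytic in $(w,s)$ near each
point of $(\HH\times(0,1))\cup\LL$. The map $(\chi,s)\mapsto\zeta_s(\chi)$ is a
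diffeomorphism from $\LL$ onto $\HH$, unless $\mu$ is uniform on $[0,1]$, in
which case $\LL$ is empty.
\end{proposition}

\begin{proof}
If $\chi\in I_s$, then $R_s(\chi)$ has argument $\pi f_s(\chi)\in(0,\pi)$. So
$\zeta_s(\chi)\in\HH$, and it is a root by continuity.

Now let $z_0\in D_s$. By Lemma~\ref{l:inverse} and the implicit function
theorem, $V_\sigma(z)=w$ has an analytic solution $z=Z(w,\sigma)\in\HH$ near
$(V_s(z_0),s)$ that passes through $z_0$. For $w\in\HH$, injectivity on
$D_\sigma$ gives $Z(w,\sigma)=\zeta_\sigma(w)$. This proves the analyticity.
Suppose that $V_s(z_0)=\chi$ is real. By \eqref{e:arg} and \eqref{e:global}, for
$w\in\HH$ near $\chi$,
\[
 \St_s(w)=\Log\frac{e^{\St(Z(w,s))}-1+s}{s}.
\]
By \eqref{e:arg} for $\St$, the fraction lies in the open lower half-plane for
all $w$ near $\chi$. Hence $\chi\in I_s$. The root is unique by injectivity, and
$\LL$ is open because $Z$ supplies roots at nearby points.

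If $\chi\notin I_s$, the bounded family $\zeta_s(\chi+\ii\eps)$ has only real
limit points as $\eps\downarrow0$, since a limit point in $\HH$ would be a root.
Finally, if $\rho\ne0$, then \eqref{e:J} shows that each $z\in\HH$ makes
$V_s(z)$ real for exactly one $s\in(0,1)$, namely $s=J(z)/(1+J(z))$. This gives
a smooth inverse $z\mapsto(V_s(z),s)$. If $\rho=0$, there is no such $s$.
\end{proof}

\section{Height Function and Complex Burgers Equation}\label{s:burgers}

Here we assemble the measures $\mu_s$ into a limit surface and compute its
gradient. The main result is Theorem~\ref{t:burgers}. In this section we assume
the following.

\begin{assumption}\label{a:tail}
We have $t_n/n\to\alpha\in(0,\infty)$, and $S_{\lfloor ny\rfloor}\to s(y)$ for
every $y\in(0,\alpha)$, where $s:(0,\alpha)\to(0,1)$ is continuous.
\end{assumption}

Since $S_\kappa$ is monotone in $\kappa$, it follows that
$S_{\kappa_n}\to s(y)$ whenever $\kappa_n/n\to y$. Let $nh_n(\chi,y)$ be the
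number of paths to the left of $(n\chi,ny)$, and put
\[
 N(\chi,s)=\mu_s((-\infty,\chi]),\qquad \mathbf h(\chi,y)=N(\chi,s(y)).
\]

\begin{proposition}\label{p:height}
For each compact $K\subset(0,\alpha)$,
$\EE\|h_n-\mathbf h\|_{L^1(\RR\times K)}\to0$.
\end{proposition}

\begin{proof}
With $\kappa=\lfloor ny\rfloor$, the $i$th path crosses height $ny$ between the
columns $nq_i^{(\kappa+1)}$ and $nq_i^{(\kappa)}$. Hence
\[
 \mm_n^{(\kappa)}((-\infty,\chi))\le h_n(\chi,y)\le
 \mm_n^{(\kappa+1)}((-\infty,\chi]).
\]
By Theorem~\ref{t:lln}, both bounds tend to $\mathbf h(\chi,y)$ in probability.
The functions $h_n$ and $\mathbf h$ take values in $[0,1]$ and agree for
$\chi\notin[0,B]$, so bounded convergence applies.
\end{proof}

\begin{theorem}\label{t:burgers}
Suppose that $s\in C^2((0,\alpha))$ and $s'<0$. On the open set
$\mathcal L=\{(\chi,y):(\chi,s(y))\in\LL\}$ define
\[
 u(\chi,y)=s'(y)\,\overline{R\bigl(\zeta_{s(y)}(\chi)\bigr)} .
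\]
Then $u$ takes values in $\HH$, both $u$ and $\mathbf h$ are $C^1$ on
$\mathcal L$, and
\[
 \mathbf h_\chi=1-\frac1\pi\Arg u,\qquad \mathbf h_y=\frac1\pi\Im u,\qquad
 u_y+uu_\chi=\frac{s''(y)}{s'(y)}\,u .
\]
\end{theorem}

\begin{proof}
Put $r(w,s)=R(\zeta_s(w))=we^{-\St_s(w)}/s$, which takes values in $\HH$. We
have $\partial_sV_s=R$, so differentiating $V_s(\zeta_s(w))=w$ gives
$\partial_s\zeta_s=-r\,\partial_w\zeta_s$. Therefore
\begin{equation}\label{e:r}
 \partial_sr+r\,\partial_wr=0
\end{equation}
on $\HH\times(0,1)$ and on $\LL$. Since $u=s'(y)\,\overline{r(\chi,s(y))}$ and
$s'<0$, the function $u$ is $C^1$, lies in $\HH$, and satisfies the Burgers
equation.

On $\LL$ we have $\partial_\chi N=f_s(\chi)=\frac1\pi\Arg r$. To find the other
derivative, note that \eqref{e:r} gives
$\partial_s\St_s=-1/s-\partial_sr/r=\partial_wr-1/s$. Hence, for $w\in\HH$,
\[
 \int\Log(w-x)\,(\mu_{s_2}-\mu_{s_1})(dx)
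 =\int_{s_1}^{s_2}\Bigl(r(w,s)-\frac{w-1}s\Bigr)ds .
\]
Indeed, the two sides have the same derivative in $w$, and both vanish at
infinity because $R_s(w)=w-1+O(1/w)$ uniformly in $s$. Suppose that
$\{\chi\}\times[s_1,s_2]\subset\LL$, let $w\to\chi$, and take imaginary parts.
The left side tends to $-\pi(N(\chi,s_2)-N(\chi,s_1))$, so
$\partial_sN=-\frac1\pi\Im r$. Both partial derivatives of $N$ are continuous on
$\LL$. The formulas for $\mathbf h_\chi$ and $\mathbf h_y$ follow from
$\Arg u=\pi-\Arg r$ and $\Im u=-s'\Im r$.
\end{proof}

For equal weights, $s(y)=1-y/\alpha$ and the equation becomes $u_y+uu_\chi=0$.
This is the case that settles Conjecture 6.1 of \cite{CKN}; see
\cite[Corollary 3.5]{LKP}.

\section{Height Fluctuations and the Gaussian Free Field}\label{s:gff}

We read the central limit theorem off \eqref{e:centered}, and then rewrite its
covariance in terms of the Green function
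\[
 G_\HH(z,\zeta)=\frac1{2\pi}\log\Bigl|\frac{z-\overline\zeta}{z-\zeta}\Bigr| .
\]
The main result is Theorem~\ref{t:gff}. For real polynomials $f,g$ and
$0<\sigma\le s<1$, put
\begin{equation}\label{e:C}
 \begin{aligned}
 C(f,s;g,\sigma)&=\sum_{j\ge1}j\,[z^{-j}]f(V_s(z))\cdot[z^j]g(V_\sigma(z))\\
 &=\frac1{(2\pi\ii)^2}\oint_{|w|=2B}\oint_{|z|=3B/2}
 \frac{f(V_s(z))\,g(V_\sigma(w))}{(z-w)^2}\,dz\,dw .
 \end{aligned}
\end{equation}
The second line follows by expanding $(z-w)^{-2}$ in powers of $z/w$.

\begin{theorem}\label{t:clt}
Let $\kappa_1\le\dots\le\kappa_m$ depend on $n$, with
$S_{\kappa_r}\to s_r\in(0,1)$, and let $k_1,\dots,k_m\ge1$. Then
$\bigl(p_{k_r}^{(\kappa_r)}-\EE p_{k_r}^{(\kappa_r)}\bigr)_{r=1}^m$ converges in
moments to a centered Gaussian vector with covariances
$C_{rr'}=C(x^{k_r},s_r;x^{k_{r'}},s_{r'})$ for $r\le r'$.
\end{theorem}

\begin{proof}
Repetitions are allowed, so it suffices to evaluate
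$(A^{(1)}\cdots A^{(m)}1)(0)$ in \eqref{e:centered}. The multiplication part of
$A^{(1)}$ contributes nothing at $\xi=0$. Its derivative part kills $1$, and its
commutator with $A^{(r)}$ is the scalar $C_{1r}$. Moving this part to the right
gives
\[
 \bigl(A^{(1)}\cdots A^{(m)}1\bigr)(0)
 =\sum_{r=2}^mC_{1r}\,\bigl(A^{(2)}\cdots A^{(r-1)}A^{(r+1)}\cdots A^{(m)}1\bigr)(0).
\]
By induction the limit is the sum, over all pairings of $\{1,\dots,m\}$, of the
products of the $C_{rr'}$. This is Wick's formula.
\end{proof}

We use Stieltjes inversion in the following form. Let $\Phi$ be holomorphic on
$\HH$, bounded on bounded subsets, and given near infinity by a real Laurent
series. Suppose that $\Im\Phi(\chi+\ii\eps)\to\varphi(\chi)$ as
$\eps\downarrow0$, for every real $\chi$. Then, for each real polynomial $P$,
\begin{equation}\label{e:inv}
 \Res(P\Phi)=-\frac1\pi\int_\RR P(\chi)\varphi(\chi)\,d\chi .
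\end{equation}
Indeed, by symmetry the left side is $\frac1\pi\Im\int P\Phi\,dw$, taken
counterclockwise over a large upper semicircle. Pushing the semicircle down to
its diameter gives \eqref{e:inv} by bounded convergence.

\begin{lemma}\label{l:green}
For real polynomials $f,g$ and $0<\sigma\le s<1$,
\[
 C(f,s;g,\sigma)=\frac1\pi\int_{I_\sigma}\int_{I_s}f'(\chi)\,g'(\eta)\,
 G_\HH\bigl(\zeta_\sigma(\eta),\zeta_s(\chi)\bigr)\,d\chi\,d\eta ,
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Let $v_{-j}=[z^{-j}]f(V_s(z))$ and $U(z)=\sum_{j\ge1}v_{-j}z^{-j}$. Integrate by
parts, substitute $z=\zeta_s(w)$, and apply \eqref{e:inv} with
Proposition~\ref{p:liquid}:
\[
 jv_{-j}=\Res\bigl((z^j)'f(V_s(z))\bigr)=-\Res\bigl(f'(w)\,\zeta_s(w)^j\bigr)
 =\frac1\pi\int_{I_s}f'(\chi)\,\Im\bigl(\zeta_s(\chi)^j\bigr)\,d\chi .
\]
Summing over $j$ gives, for large $|z|$,
\begin{equation}\label{e:U}
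 U(z)=\frac1{2\pi\ii}\int_{I_s}f'(\chi)\,
 \Log\frac{z-\overline{\zeta_s(\chi)}}{z-\zeta_s(\chi)}\,d\chi .
\end{equation}

The cut of this logarithm is the vertical segment from $\zeta_s(\chi)$ to its
conjugate. On the upper half of that segment, $J\ge J(\zeta_s(\chi))=s/(1-s)$.
So \eqref{e:U} continues $U$ holomorphically to
$\{z\in\HH:J(z)<s/(1-s)\}$. This set contains $\zeta_\sigma(\HH)$, by
\eqref{e:J} and $\sigma\le s$. On it,
\[
 \Im U(z)=-\int_{I_s}f'(\chi)\,G_\HH(z,\zeta_s(\chi))\,d\chi .
\]

The Lipschitz bound of Lemma~\ref{l:inverse} gives
$2|z-\zeta_s(\chi)|\ge|\Re V_s(z)-\chi|$ for $z\in D_s$. Thus, for $z$ in a
bounded subset of $D_s$, the logarithm in \eqref{e:U} has modulus at most
\[
 \text{const}+\log^+\frac1{|\chi-\Re V_s(z)|},
\]
and so is bounded in $L^2(I_s,d\chi)$ uniformly in $z$. This proves the absolute
convergence, and shows that $U\circ\zeta_\sigma$ is bounded on bounded subsets
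of $\HH$. By uniform integrability, it also lets us pass to the limit under the
integral. Since $G_\HH$ vanishes at the real axis, Proposition~\ref{p:liquid}
gives
\[
 \lim_{\eps\downarrow0}\Im U\bigl(\zeta_\sigma(\eta+\ii\eps)\bigr)=
 \begin{cases}
 -\int_{I_s}f'(\chi)\,G_\HH(\zeta_\sigma(\eta),\zeta_s(\chi))\,d\chi,
   &\eta\in I_\sigma,\\
 0,&\eta\notin I_\sigma .
 \end{cases}
\]
Finally,
$C(f,s;g,\sigma)=\Res\bigl(U\cdot(g\circ V_\sigma)'\bigr)
=\Res\bigl(g'\cdot U\circ\zeta_\sigma\bigr)$, and \eqref{e:inv} finishes the
proof.
\end{proof}

The zero-boundary GFF $\Xi$ on $\HH$ assigns jointly Gaussian centered variables
to signed measures of finite Green energy, with
$\EE\,\Xi(\nu)\Xi(\nu')=\iint G_\HH\,d\nu\,d\nu'$. Let $\nu_{s,j}$ be the image
of $\chi^j\mathbf 1_{I_s}(\chi)\,d\chi$ under $\zeta_s$. It has finite energy by
Lemma~\ref{l:green}.

\begin{theorem}\label{t:gff}
For $r=1,\dots,m$, let $j_r\ge0$ be an integer and let $\kappa_r$ be an
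$n$-dependent level with $S_{\kappa_r}\to s_r\in(0,1)$. Put
$\mathcal H_r(\chi)=\sqrt\pi\,\#\{i:q_i^{(\kappa_r)}\ge\chi\}$. Then, in the
sense of moments,
\[
 \Bigl(\int_\RR\chi^{j_r}\bigl(\mathcal H_r(\chi)-\EE\mathcal H_r(\chi)\bigr)\,
 d\chi\Bigr)_{r=1}^m\longrightarrow\bigl(\Xi(\nu_{s_r,j_r})\bigr)_{r=1}^m .
\]
In particular, under Assumption~\ref{a:tail} this holds whenever
$\kappa_r/n\to y_r\in(0,\alpha)$, with $s_r=s(y_r)$.
\end{theorem}

\begin{proof}
Splitting into finitely many subsequences and relabeling, we may assume that the
levels are ordered. With $k_r=j_r+1$, the $r$th integral equals
$\frac{\sqrt\pi}{k_r}\bigl(p_{k_r}^{(\kappa_r)}-\EE p_{k_r}^{(\kappa_r)}\bigr)$.
By Theorem~\ref{t:clt} the limit is Gaussian. By Lemma~\ref{l:green} its
covariances are
\[
 \frac{\pi}{k_rk_{r'}}\,C_{rr'}
 =\iint G_\HH\,d\nu_{s_r,j_r}\,d\nu_{s_{r'},j_{r'}} .\qedhere
\]
\end{proof}

\appendix
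\section{Comparison with the Original Statements}\label{s:app}

This appendix only translates between two sets of conventions. The proofs above
do not depend on it.

\subsection*{Hypotheses}
A bottom boundary is called regular in \cite{LKP} if the numbers
$\lambda_i^{(0)}/n-f(i/n)$ are uniformly bounded and their mean absolute value
tends to $0$, for a bounded, piecewise continuous, nonincreasing profile
$f\ge0$. By Riemann sums this implies Assumption~\ref{a:bottom}, with $\mu$ the
image of Lebesgue measure on $[0,1]$ under $v\mapsto f(v)+1-v$. The measures
$\mm_0$ and $\mm_y$ of \cite{LKP} are our $\mu$ and $\mu_{s(y)}$. Definition
2.14 there also asks that a liquid point lie in the limit of the rescaled
graphs. This is automatic, because every point of the support of $\mu_s$ is a
limit of rescaled particle positions.

\subsection*{Formulas}
The formulas of \cite{LKP} use the variable $Z=e^{\St(z)}$ and a function $H$
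whose derivative is determined by
\[
 H'(Z)+\frac1{Z-1}=\frac zZ=R(z),\qquad\text{so that}\qquad
 U_y(Z):=(Z-1+s)\Bigl(H'(Z)+\frac1{Z-1}\Bigr)=V_s(z).
\]
The substitution takes large circles to small loops around $1$, and reverses
both orientation and nesting. Since $U_y\,dZ/(Z-1+s)=z\,\St'(z)\,dz$, formula
\eqref{e:A} becomes the moment formula stated there,
\[
 M_k(s)=\frac1{2(k+1)\pi\ii}\oint\frac{U_y(Z)^{k+1}}{Z-1+s}\,dZ .
\]
The root $\mathbf z_+$ of \cite{LKP} is the conjugate of
$e^{\St(\zeta_s(\chi))}$, by \eqref{e:global}. Hence the slope
$s'(y)\bigl(H'(\mathbf z_+)+1/(\mathbf z_+-1)\bigr)$ used there is our $u$. With
$W=e^{\St(w)}$, we have
\[
 1-\frac{(Z-1)(W-1)}{Z-W}\bigl(ZH'(Z)-WH'(W)\bigr)=\frac{(Z-1)(W-1)(w-z)}{Z-W}.
\]
The covariance kernel $Q$ of \cite{LKP} is $(Z-W)^{-2}$ plus the mixed
logarithmic derivative of this expression. So $Q\,dZ\,dW=dz\,dw/(z-w)^2$, which
gives \eqref{e:C}.

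\subsection*{Reading a level}
Our $\lambda^{(\kappa)}$ has the law displayed in \cite[Definition 2.1]{LKP},
which is the law used in the proofs there. The pictures in that paper read the
paths just above height $\kappa$, and so omit the cells of ratio exactly
$\kappa$. These cells form a horizontal strip of some size $\ell\le Bn$, and
omitting them changes $p_k^{(\kappa)}$ by $O(\ell/n)=O(1)$. Thus
Theorem~\ref{t:lln} and Section~\ref{s:burgers} are unaffected.

Section~\ref{s:gff} is also unaffected whenever
$\theta=x_\kappa/S_\kappa\to0$, in particular under Assumption~\ref{a:tail}. To
see this, recall from the proof of Lemma~\ref{l:moments} that the fillings of a
shape $\nu$ with ratios in $[\kappa,t)$ have total weight
$S_\kappa^{|\nu|}s_\nu(1^n)$, where $s_\nu$ is the Schur polynomial. Given
$\lambda^{(\kappa)}=\lambda$, the strip therefore equals $\lambda/\nu$ with
probability at most $\theta^{|\lambda/\nu|}s_\nu(1^n)/s_\lambda(1^n)$. The
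branching rule and the hook-content formula give, for each $\delta>0$,
\[
 \mathbb P(\ell\ge\delta n\mid\lambda)\le\theta^{\delta n}\,
 \frac{s_\lambda(1^{n+1})}{s_\lambda(1^n)}
 \le\theta^{\delta n}\binom{\lambda_1+n}{n}\le\theta^{\delta n}\,2^{Bn+1}
 \longrightarrow0 .
\]
So the change in $p_k^{(\kappa)}$ tends to $0$ in every $L^p$, $p<\infty$.

\end{document}
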